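\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{changepage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}

\begin{document}

\title{Recovering an Arbitrary Matrix from Noisy Principal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of finding a matrix whose principal minors match a list that is known only approximately. Previous guarantees for this problem assume a form of symmetry and require the entries to be well separated. We show that no assumption on the off-diagonal entries is needed. Take any real or complex $N\times N$ matrix, scaled so that its principal minors are at most one in modulus, and add a small random perturbation to its diagonal. With high probability, a deterministic polynomial-time algorithm then reads $O(N^3)$ principal minors, each correct to $\mathrm{poly}(N)\log(1/\varepsilon)$ bits, and returns a matrix that reproduces all $2^N$ of them to within $\varepsilon$. Worst-case results follow. Every matrix $K$ can be recovered in this sense from approximate values of $\det(K+U)$, with $U$ diagonal, and even from the moduli of these values up to a factor of two. Every determinantal point process, symmetric or not, can be properly learned in total variation in polynomial time from statistical queries answered to polynomially many bits. Examples show that, for principal minor queries, the perturbation cannot be dropped, and that learning a process in this way requires about $N$ bits.
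\end{abstract}

\section{Introduction}\label{sec:intro}

A determinantal point process (DPP) on $[N]=\{1,\dots,N\}$ is a random set $Y\subseteq[N]$ whose inclusion probabilities are the principal minors of a real matrix $K$, its kernel. That is, $P(S\subseteq Y)=\det K_S$ for every $S$. Processes with a symmetric kernel are a standard model of diversity in machine learning \cite{KT}. Nonsymmetric kernels can also express attraction between items, and have been studied for this reason in \cite{Brunel,GBDK,GL}. Estimating a kernel leads to the \textit{principal minor assignment problem} (PMA), which asks for a matrix with prescribed principal minors \cite{HS,GT}. In any such application the minors are known only approximately.

For symmetric matrices, PMA was solved in polynomial time in \cite{RKT}. The noisy problem was treated in \cite{UBMR}, assuming that nonzero off-diagonal entries are bounded away from zero. Brunel \cite{Brunel} considered dense real matrices with $|K_{i,j}|=|K_{j,i}|$, and Brunel and Urschel \cite{BU} treated such magnitude-symmetric matrices with any sparsity pattern. Their algorithm tolerates errors of size
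$$\delta<\alpha\min\{\alpha^{3\phi},\beta^{3\phi/2},\gamma\}/100$$
\cite[Theorem 3]{BU}. Here $\alpha$ bounds the nonzero off-diagonal entries from below, $\beta$ and $\gamma$ rule out near-cancellations on four-cycles, and $\phi\le N$ is an invariant of the sparsity graph. The guarantee disappears when a single entry is small but nonzero, or when a single four-cycle is nearly degenerate.

For general matrices, the known theory is exact. A \textit{cut} of $K$ is a partition of $[N]$ into two parts of size at least two for which both off-diagonal blocks have rank at most one. Hartfiel and Loewy \cite{HL,Loewy} showed that an irreducible matrix without cuts is determined by its principal minors, up to diagonal similarity and transposition. A cut allows one side to be transposed independently of the other \cite{AA}, and Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR} proved that, for irreducible matrices, this accounts for all remaining ambiguity. Recently, Aravind, Chatterjee, Ghosh, Gurjar, Raj and Saha \cite{ACGGRS} gave a randomized polynomial-time algorithm that solves PMA for any matrix from exact values of $\det(K+U)$, with $U$ diagonal. They note that the principal minors of $K$ and of one random diagonal shift of $K$ suffice. Their algorithm decides whether cuts are present by testing exact equalities.

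Noise is a real obstacle to this approach. A matrix can be close to having many different cuts, at many different scales. The entries are determined only through products, and from $|xy|\le\delta$ one can conclude only that a factor is at most $\sqrt\delta$. An argument that takes one such root per row needs a number of correct bits that is exponential in $N$.

\subsection{Our contributions}

We solve the noisy problem with polynomially many bits, and with no assumption on the off-diagonal entries. Our main result (Theorem \ref{thm:main}) applies to every real or complex matrix $K$ whose principal minors are at most one in modulus. For all but an $\varepsilon$-fraction of small diagonal perturbations $D$, it suffices to know $O(N^3)$ principal minors of $K+D$, with arbitrary errors of size $\varepsilon^{\mathrm{poly}(N)}$. From these we compute, in deterministic time $\mathrm{poly}(N,\log(1/\varepsilon))$, a matrix all of whose principal minors are within $\varepsilon$ of those of $K+D$. The precision depends on $N$ and $\varepsilon$ alone. We measure accuracy on the minors because, near a reducible matrix or a matrix with a cut, the entries cannot be identified.

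When the algorithm can choose $D$ itself, we obtain worst-case statements. Theorem \ref{thm:blackbox} is a noise-tolerant form of the black-box theorem of \cite{ACGGRS} over $\R$ and $\C$. It holds even if $|\det(K+U)|$ is known only up to a factor of two. Theorem \ref{thm:dpp} properly learns an arbitrary DPP in total variation from statistical queries. To our knowledge, these are the first noise guarantees for a polynomial-time algorithm on general matrices.

These results do not give polynomial sample complexity, since the error we tolerate is exponentially small. On well-separated magnitude-symmetric matrices with small $\phi$, the bound of \cite{BU} is therefore better. Example \ref{ex:parity} shows that exponentially small error is unavoidable when a general DPP is learned from such queries. Example \ref{ex:needle} shows that, without the perturbation, exponentially many exact principal minors may be needed.

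The outline of our algorithm follows \cite{ACGGRS}: shift the diagonal, invert, separate the irreducible blocks, and split recursively. Shifting and inverting goes back to \cite{HL,Loewy}, and splitting a matrix into two overlapping principal submatrices is from \cite{CGGR}. What is new is a version of this theory in which only a bounded number of roots is ever taken. In Section \ref{sec:minors} we show that, after a random shift, any approximate equality between normalized entries can be differentiated. In Section \ref{sec:split} we give a splitting criterion that can be read directly from minors of order three, and prove that it is stable. In Section \ref{sec:signs} we show that, if the criterion fails, minors of order four determine the matrix. That argument is a quantitative analogue of Gallai's theory of transitive orientations \cite{Gallai}, whose relation to principal minors is discussed in \cite{CGGR}. Section \ref{sec:alg} contains the algorithm, its consequences, and the examples.

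\subsection{Notation and Definitions}

Throughout, $\F$ is $\R$ or $\C$, and $0<\varepsilon\le1/2$. For a matrix $A$, we write $A_{S,T}$ for the submatrix with rows $S$ and columns $T$. We set $A_S=A_{S,S}$ and $\Delta_S(A)=\det A_S$, with $\Delta_\emptyset(A)=1$. The complement of $S$ in $[N]$ is $\bar S$. The norm $\|\cdot\|$ of a vector is the largest modulus of an entry, and that of a polynomial is the largest modulus of a coefficient.

For $x\ge2$, the symbol $x^*$ stands for $x^{q(N)}$, where $q$ is a universal polynomial that may change from one occurrence to the next. We use four large parameters,
$$\kappa=(1/\varepsilon)^*,\qquad 1/\tau=\kappa^*,\qquad \Lambda=(1/\tau)^*,\qquad \Gamma=\Lambda^*,$$
which are fixed in this order. In every estimate, the polynomial hidden in $\kappa^*$ does not depend on the choice of $\tau$, and the polynomial hidden in $\Lambda^*$ does not depend on the choice of $\Gamma$. We may therefore assume that $\Gamma$ exceeds $100$ times each of the finitely many quantities $\Lambda^*$ that occur in our estimates. Finally, we set
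\begin{equation}\label{eq:params}
\mu=\Gamma^{-2N^2-1},\qquad \delta=\mu^{40}.
\end{equation}
Thus $1/\delta=(1/\varepsilon)^*$. We make no attempt to optimize the exponents.

\section{Principal Minors and Diagonal Perturbations}\label{sec:minors}

Fix $K\in\F^{N\times N}$ with $|\Delta_S(K)|\le1$ for all $S$. Every DPP kernel has this property, and any matrix has it after scaling. For $d\in[0,1]^N$ and $D=\diag(d)$, we consider the following problem.
\begin{equation}\tag{PMA$^\approx$}\label{pma}
\parbox{0.78\textwidth}{Given query access to numbers $\hat\Delta_S\in\F$ with $|\hat\Delta_S-\Delta_S(K+D)|\le\delta$, find $K'\in\F^{N\times N}$ with $|\Delta_S(K')-\Delta_S(K+D)|\le\varepsilon$ for all $S\subseteq[N]$.}
\end{equation}
In this section we isolate the property of $d$ that we need, reduce to dense blocks, and determine what minors of low order reveal.

For $u\in\C^N$, let
$$F(u)=\det(K+\diag u),\qquad G(u)=(K+\diag u)^{-1},\qquad \Pi_{ij}=G_{ij}G_{ji}.$$
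Writing $\partial_l=\partial/\partial u_l$, we have
\begin{equation}\label{eq:deriv}
\partial_l\log F=G_{ll},\qquad \partial_lG_{ij}=-G_{il}G_{lj}.
\end{equation}
By Jacobi's identity,
\begin{equation}\label{eq:jacobi}
\Delta_S(G(d))=\Delta_{\bar S}(K+D)/F(d).
\end{equation}
Given an index $a$, called the \textit{root}, and indices $j,k\ne a$ for which $\Pi_{aj}$ and $\Pi_{ak}$ do not vanish identically, define
$$X_{jk}=\frac{G_{jk}}{G_{ja}G_{ak}},\qquad R_{jk}=\frac{X_{jk}+X_{kj}}2,\qquad J_{jk}=\frac{X_{jk}-X_{kj}}2,\qquad P_{jk}=X_{jk}X_{kj}.$$
Let $\mathcal H$ be the following family of rational functions of $u$: the polynomial $F$, the entries $G_{ij}$, and, for every root, all differences $X_{jk}-X_{lm}$, $R_{vj}-R_{vk}$ and $P_{vj}-P_{vk}$.

\begin{condition}\label{cond}
We have $|F(d)|\ge1/\kappa$, and all $\Delta_S(G(d))$ and $\Pi_{ij}(d)$ are at most $\kappa$ in modulus. Moreover, every $h\in\mathcal H$ is holomorphic on the complex polydisc $\|u-d\|\le1/\kappa$, and satisfies $|h(u)-h(d)|\le|h(d)|/2$ there.
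\end{condition}

The condition does not ask that any $h\neq F$ be large. It says that if $h$ is small at $d$, then it is small near $d$. In particular, Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|\partial_lh(d)|\le\kappa|h(d)|\qquad\text{for all }h\in\mathcal H,\ l\in[N].
\end{equation}

\begin{lemma}\label{lm:random}
Let $\varepsilon\le\sigma\le1$, and let $d$ be uniform on $[0,\sigma]^N$. For a suitable $\kappa=(1/\varepsilon)^*$, Condition \ref{cond} holds with probability at least $1-\varepsilon$. The same is true if $d$ is uniform on a sufficiently fine grid in $[0,\sigma]^N$, with $(N/\varepsilon)^{O(1)}$ points per coordinate.
\end{lemma}

\begin{proof}
The family $\mathcal H$ has $O(N^5)$ members. Since $F$ and $FG_{ij}$ are affine in each variable, every nonzero member is a quotient of two nonzero polynomials of degree at most six in each variable.

Let $0<t\le1$. If $x\in[0,1]$ and $|x-r|\ge t$, then $|x-r|\ge t(1+|r|)/3$. Hence a nonzero univariate polynomial $p$ of degree at most six satisfies $|p(x)|\ge(t/3)^6\|p\|$ unless $x$ is within $t$ of a root. This exception has probability $O(t/\sigma)$, also on a grid of mesh at most $t$. Now let $g$ be one of our numerators or denominators. Substitute $d_1,\dots,d_N$ one at a time. At each step, apply the univariate bound to the polynomial in the current variable that contains a largest coefficient. This gives
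$$|g(d)|\ge(t/3)^{6N}\|g\|$$
except with probability $O(Nt/\sigma)$. If $t$ is a small constant times $\varepsilon^2/N^6$, then all these bounds hold simultaneously with probability at least $1-\varepsilon$.

For $\|u-d\|\le1$ we have $|g(u)-g(d)|\le2^*\|g\|\,\|u-d\|$. For a suitable $\kappa$, each $g$ therefore changes by a relative amount of at most $1/5$ on the polydisc, and each quotient by at most $1/2$. Finally, $\|F\|\ge1$ and $|\Delta_S(K+D)|\le2^N$. The remaining bounds follow from \eqref{eq:jacobi} and $\Pi_{ij}=G_{ii}G_{jj}-\Delta_{\{i,j\}}(G)$ for $i\ne j$, after enlarging $\kappa$.
\end{proof}

From now on we assume Condition \ref{cond}, and a function written without an argument is evaluated at $d$. Consider any graph on $[N]$ that contains all pairs with $|\Pi_{ij}|\ge2\tau$ and only pairs with $|\Pi_{ij}|\ge\tau/2$. We call the vertex sets of its connected components \textit{blocks}.

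\begin{lemma}\label{lm:blocks}
For every $S\subseteq[N]$,
$$\Big|\Delta_S(G)-\prod_{\text{blocks }V}\Delta_{S\cap V}(G)\Big|\le\kappa^*\tau.$$
Moreover, there is $\Lambda=(1/\tau)^*$, with $\Lambda\ge\kappa$, such that $|\Pi_{aj}|\ge1/\Lambda$ and $|X_{jk}|\le\Lambda$ whenever the root $a$ and the indices $j,k\ne a$ lie in one block.
\end{lemma}

\begin{proof}
By \eqref{eq:deriv} and \eqref{eq:cauchy}, $|G_{il}G_{lj}|\le\kappa|G_{ij}|$. By induction, the product of the entries of $G$ along a directed path from $i$ to $j$ with $p$ arcs has modulus at most $\kappa^{p-1}|G_{ij}|$. The product along a directed cycle through $i$ and $j$ therefore has modulus at most $\kappa^N|\Pi_{ij}|$. This is at most $\kappa^{N+1}$ for every cycle, and at most $2\kappa^N\tau$ for a cycle that meets two blocks. The first claim follows from the Leibniz expansion.

Applying the path bound in both directions along a path of the graph from $a$ to $j$ gives $|\Pi_{aj}|\ge(\tau/2\kappa^2)^N$. Since $X_{jk}=G_{aj}G_{jk}G_{ka}/(\Pi_{aj}\Pi_{ak})$, the bound on $X_{jk}$ follows.
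\end{proof}

We now fix a block $V$ and a root $a\in V$. We extend $X$ to a matrix indexed by $V$, by setting $X_{aa}=G_{aa}$ and $X_{aj}=X_{ja}=1$ for $j\ne a$. A matrix whose off-diagonal entries in row and column $a$ all equal one is called \textit{normalized}. Since $X$ arises from $G_V$ by scaling rows and columns,
\begin{equation}\label{eq:scale}
\Delta_S(G)=\Delta_S(X)\prod_{j\in S\setminus a}\Pi_{aj}\qquad\text{for }S\subseteq V.
\end{equation}

Let $j,k,l\in V\setminus a$ be distinct. Minors of order one and two give $X_{jj}$ and $P_{jk}$. The identity
$$\Delta_{\{a,j,k\}}(X)=X_{aa}\Delta_{\{j,k\}}(X)-X_{jj}-X_{kk}+2R_{jk}$$
gives $R_{jk}$, and hence $J_{jk}^2=R_{jk}^2-P_{jk}$. Thus only one sign per pair remains unknown. Next, define
\begin{equation}\label{eq:s}
\begin{aligned}
s_1&=J_{jk}J_{kl}+J_{kl}J_{lj}+J_{lj}J_{jk},\\
s_2&=R_{lj}J_{jk}J_{kl}+R_{jk}J_{kl}J_{lj}+R_{kl}J_{lj}J_{jk}.
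\end{aligned}
\end{equation}
The two directed triangles contribute $2R_{jk}R_{kl}R_{lj}+2s_2$ to $\Delta_{\{j,k,l\}}(X)$. The six directed four-cycles contribute $-2(R_{jk}R_{kl}+R_{kl}R_{lj}+R_{lj}R_{jk})-2s_1$ to $\Delta_{\{a,j,k,l\}}(X)$. All other terms in these two minors are polynomials in minors of lower order.

Consequently, from the data of \eqref{pma}, using \eqref{eq:jacobi} and \eqref{eq:scale}, we obtain estimates of
\begin{equation}\label{eq:data}
X_{aa},\ X_{jj},\ \Pi_{aj},\ P_{jk},\ R_{jk},\ J_{jk}^2,\ s_1,\ s_2\qquad\text{with errors at most }\Lambda^*\delta\le\mu^{38}.
\end{equation}

We end this section with two inequalities that come from differentiating an approximate equality. For distinct $j,k\in V\setminus a$, let $[j,k]$ denote the vector $(X_{jk},X_{kj})$, with coordinates $[j,k]_1$ and $[j,k]_2$.

\begin{lemma}\label{lm:diff}
For distinct $j,k,l,m\in V\setminus a$ and $i\in\{1,2\}$,
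\begin{equation}\label{eq:twin}
\big|[k,m]_i-[k,j]_i\big|\cdot\big|[m,j]_i-[m,l]_i\big|\le\Lambda^*\big|[k,j]_i-[k,l]_i\big|.
\end{equation}
For distinct $j,k,l\in V\setminus a$,
\begin{equation}\label{eq:flat}
|J_{lj}|\cdot|X_{kl}-X_{kj}|\le\Lambda^*\big(|J_{kj}|+|J_{kl}|\big).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:deriv} and the definition of $X$,
$$\partial_mX_{kj}=\Pi_{am}\big[X_{kj}^2-(X_{km}-X_{kj})(X_{mj}-X_{kj})\big].$$
For $h=X_{kj}-X_{kl}$, this gives
$$\partial_mh=-\Pi_{am}\big[(X_{km}-X_{kj})(X_{mj}-X_{ml})+O(\Lambda|h|)\big].$$
By \eqref{eq:cauchy}, we obtain \eqref{eq:twin} for $i=1$. The case $i=2$ is the same with $h=X_{jk}-X_{lk}$. For $h=X_{kj}-X_{jk}=2J_{kj}$, we find
$$\partial_lh=\Pi_{al}\big[(X_{kl}-X_{kj})(X_{jl}-X_{lj})+O\big(\Lambda(|J_{kj}|+|J_{kl}|)\big)\big],$$
and \eqref{eq:cauchy} gives \eqref{eq:flat}.
\end{proof}

\section{Splitting a Matrix along an Approximate Module}\label{sec:split}

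Let $U\subseteq V\setminus a$. We call $M\subset U$ an \textit{$\omega$-module} of $U$ if $2\le|M|<|U|$ and
$$|R_{vj}-R_{vk}|+|P_{vj}-P_{vk}|\le\omega\qquad\text{for all }v\in U\setminus M,\ j,k\in M.$$
The definition involves none of the unknown signs, so it can be tested on the data. Even a $0$-module need not be a cut of $X$. Nevertheless, we show that the principal minors behave as if it were.

Fix $y\in M$, and let
$$Z=(U\setminus M)\cup\{a\},\qquad V_1=M\cup\{a\},\qquad V_2=Z\cup\{y\}.$$
Given normalized matrices $B_1$ and $B_2$ indexed by $V_1$ and $V_2$, define their \textit{substitution} $B=B_1\circ B_2$, indexed by $U\cup\{a\}$, by $B_M=(B_1)_M$, $B_Z=(B_2)_Z$, and
$$B_{vj}=(B_2)_{vy},\qquad B_{jv}=(B_2)_{yv}\qquad\text{for }v\in Z,\ j\in M.$$
This matrix is again normalized.

\begin{lemma}\label{lm:subst}
For $S\subseteq M$ and $T\subseteq Z$,
\begin{align*}
\Delta_{S\cup T}(B_1\circ B_2)&=\Delta_S(B_1)\Delta_T(B_2)\\
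&\quad-\big[\Delta_a(B_1)\Delta_S(B_1)-\Delta_{S\cup a}(B_1)\big]\big[\Delta_y(B_2)\Delta_T(B_2)-\Delta_{T\cup y}(B_2)\big].
\end{align*}
\end{lemma}

\begin{proof}
The claim is clear if $S$ or $T$ is empty. Otherwise, the off-diagonal blocks of $B_{S\cup T}$ are $\mathbf 1r^\top$ and $c\mathbf 1^\top$, where $r^\top=(B_2)_{y,T}$ and $c=(B_2)_{T,y}$. By a Schur complement and continuity,
$$\det B_{S\cup T}=\det B_S\det B_T-\big(\mathbf 1^\top\adj(B_S)\mathbf 1\big)\big(r^\top\adj(B_T)c\big).$$
The last two factors equal the two brackets, by the formula for a bordered determinant.
\end{proof}

Thus the minors of a substitution depend only on the minors of its two parts. The parts may be recovered independently, and in any of their equivalent forms.

\begin{lemma}\label{lm:split}
If $M$ is an $\omega$-module of $U$, then every principal minor of $X_{V_1}\circ X_{V_2}$ is within $\Lambda^*\omega$ of the corresponding principal minor of $X$.
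\end{lemma}

\begin{proof}
Let $\tilde G$ be obtained from $X_{V_1}\circ X_{V_2}$ by the row and column scalings that turn $X$ into $G$. For $x\in\C^M$ and $z\in\C^Z$, let
$$\varphi(x,z)=\det\big(I+\diag(x,z)\,G_{U\cup a}\big),\qquad\tilde\varphi(x,z)=\det\big(I+\diag(x,z)\,\tilde G\big).$$
The coefficients of these polynomials are the principal minors of $G_{U\cup a}$ and $\tilde G$. By Cauchy's estimate and \eqref{eq:scale}, it suffices to prove that $|\varphi-\tilde\varphi|\le\Lambda^*\omega$ on a polydisc of radius $1/\Lambda^*$ about the origin. In this proof, $h(x,z)$ denotes the value of a function $h$ of $u$ at $d+(x,z)$. In particular, $\varphi(x,z)=F(x,z)/F(0,0)$.

For $j\in M$, let $\rho_j=\Pi_{aj}/\Pi_{ay}$. For $v\in Z\setminus a$, the definitions and \eqref{eq:deriv} give the identities
$$\Pi_{vj}-\rho_j\Pi_{vy}=\Pi_{av}\Pi_{aj}(P_{vj}-P_{vy}),\qquad\partial_v\rho_j=-2\rho_j\Pi_{av}(R_{vj}-R_{vy}).$$
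For $v=a$, both left-hand sides vanish identically. By Condition \ref{cond}, the right-hand sides are at most $\Lambda^*\omega$ in modulus on the whole polydisc of radius $1/\kappa$. On this polydisc we therefore have $|\rho_j|\le\Lambda^*$ and, for all $v\in Z$,
\begin{equation}\label{eq:prop}
\big|\Pi_{vj}(x,z)-\rho_j(x,0)\,\Pi_{vy}(x,z)\big|\le\Lambda^*\omega.
\end{equation}

Now let $\|x\|,\|z\|\le1/\Lambda^*$. Define a curve $\xi(s)\in\C^M$, for $0\le s\le1$, by $\xi(0)=x$ and
$$\xi_j(s)=(1-s)x_j\quad\text{for }j\ne y,\qquad\qquad\sum_{j\in M}\xi_j'(s)\,\rho_j(\xi(s),0)=0.$$
Since $\rho_y=1$, the last condition is a differential equation for $\xi_y$ with $|\xi_y'|\le\Lambda^*\|x\|$. The curve therefore exists and stays in the polydisc of radius $1/\kappa$. Its endpoint $x'=\xi(1)$ is supported on $\{y\}$. Because $\partial_jG_{aa}=-\Pi_{aj}$, the function $G_{aa}(\xi(s),0)$ is constant, and so
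\begin{equation}\label{eq:same}
G_{aa}(x,0)=G_{aa}(x',0).
\end{equation}

On the polydisc, $|\varphi-1|\le1/2$. Let $L(s)=\log\varphi(\xi(s),z)-\log\varphi(\xi(s),0)$. Since $\partial_v\partial_j\log F=-\Pi_{vj}$,
$$L'(s)=-\int_0^1\sum_{v\in Z}z_v\sum_{j\in M}\xi_j'(s)\,\Pi_{vj}(\xi(s),rz)\,dr.$$
By \eqref{eq:prop} and the definition of the curve, $|L'(s)|\le\Lambda^*\omega$. Hence
\begin{equation}\label{eq:approx}
\Big|\varphi(x,z)-\varphi(x,0)\,\frac{\varphi(x',z)}{\varphi(x',0)}\Big|\le\Lambda^*\omega.
\end{equation}

It remains to identify the second term with $\tilde\varphi(x,z)$. The matrices $\tilde G$ and $G$ agree on $V_1$ and on $V_2$, so $\tilde\varphi=\varphi$ at points supported on either set. The blocks $\tilde G_{M,Z}$ and $\tilde G_{Z,M}$ have rank one. Eliminating the indices in $M$ therefore gives
$$\frac{\tilde\varphi(x,z)}{\tilde\varphi(x,0)}=\det\big(I+\diag(z)\,(G_Z-g(x)E)\big),$$
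where $g(x)$ is a scalar and $E$ is a fixed rank-one matrix with $E_{aa}=1$. Differentiating in $z_a$ at $z=0$, and using $\tilde\varphi=\varphi$ on $V_1$, shows that $g(x)=G_{aa}(0,0)-G_{aa}(x,0)$. By \eqref{eq:same}, $g(x)=g(x')$. Thus
$$\tilde\varphi(x,z)=\tilde\varphi(x,0)\,\frac{\tilde\varphi(x',z)}{\tilde\varphi(x',0)}=\varphi(x,0)\,\frac{\varphi(x',z)}{\varphi(x',0)},$$
and \eqref{eq:approx} completes the proof.
\end{proof}

\section{Identifying a Matrix without Modules}\label{sec:signs}

In this section we show that, if $U$ has no approximate module, then the data determine all significant signs in $X_U$ up to one global sign.

For each pair $jk$ in $V\setminus a$, choose $\hat J_{jk}=-\hat J_{kj}$ to be a square root of the estimate of $J_{jk}^2$. If $\F=\R$, negative estimates are first replaced by zero. By \eqref{eq:data}, there are signs $t_{jk}=t_{kj}$, which we call the \textit{true signs}, with
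$$|t_{jk}\hat J_{jk}-J_{jk}|\le\mu^{19}.$$
The intervals $[\theta/2\Gamma,2\theta]$, for $\theta=\Gamma^{-2},\Gamma^{-4},\dots,\Gamma^{-2N^2}$, are disjoint. We fix one such $\theta$ whose interval contains no $|\hat J_{jk}|$. Then $\theta\ge\Gamma\mu$, and the data sort all pairs into two kinds:
$$\textit{skew pairs, with }|J_{jk}|\ge\theta,\qquad\text{and}\qquad\textit{flat pairs, with }|J_{jk}|\le\theta/\Gamma.$$
We will often use the following consequence of this gap: if $jk$ is skew and $\|[l,m]-[j,k]\|\le\mu$, then $lm$ is skew.

Consider a triangle $\{j,k,l\}\subseteq U$. Given signs for its three pairs, evaluate \eqref{eq:s} using the signed values $\pm\hat J$ and the estimates of $R$. The signing \textit{fits} if both results are within $\mu^{18}$ of the estimates of $s_1$ and $s_2$. The true signing fits, and the negative of a fitting signing fits.

Two skew pairs of the triangle are \textit{linked} if the product of their signs is the same in every fitting signing. This product is then the product of their true signs. The connected components of the linking relation on the skew pairs of $U$ are called \textit{clusters}. Within a cluster, the true signs can be computed up to a common sign.

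\begin{lemma}\label{lm:unlinked}
If the skew pairs $vj$ and $vk$ are not linked, then
$$\|[k,v]-[k,j]\|\le\mu^4\qquad\text{or}\qquad\|[j,v]-[j,k]\|\le\mu^4.$$
\end{lemma}

\begin{proof}
Some fitting signing has the wrong product on these two pairs. After negating it if necessary, it differs from the true signing on exactly one pair of the triangle, and this is one of the two given pairs. Renaming indices, it suffices to prove the following: if $lj$ is skew, and changing only its sign gives a fitting signing of $\{j,k,l\}$, then $\|[k,j]-[k,l]\|\le\mu^4$.

Write $x=J_{jk}$ and $z=J_{kl}$. Comparing the two fitting signings in \eqref{eq:s} gives
$$|J_{lj}(x+z)|\le\mu^{17},\qquad|J_{lj}(R_{jk}z+R_{kl}x)|\le\mu^{17}.$$
Since $|J_{lj}|\ge\mu$, it follows that $|x+z|\le\mu^{16}$ and $|x(R_{kl}-R_{jk})|\le\mu^{14}$. We have
$$[k,j]=(R_{jk}-x,\,R_{jk}+x),\qquad[k,l]=(R_{kl}+z,\,R_{kl}-z).$$
If $|R_{kl}-R_{jk}|\le\mu^7$, we are done. Otherwise $|x|,|z|\le2\mu^7$, and \eqref{eq:flat} gives $|X_{kl}-X_{kj}|\le\mu^5$. The claim follows in this case as well.
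\end{proof}

For the analysis only, we use a second, stronger relation. Two skew pairs $vj$ and $vk$ of $U$ are \textit{locked} if
$$\|[k,v]-[k,j]\|>\mu\qquad\text{and}\qquad\|[j,v]-[j,k]\|>\mu.$$
The connected components of this relation are called \textit{classes}. The \textit{span} of a class is the union of its pairs. By Lemma \ref{lm:unlinked}, every class lies in a single cluster.

\begin{lemma}\label{lm:span}
There is $\omega=\Lambda^*/\Gamma$ such that the span of every class is either $U$ or an $\omega$-module of $U$.
\end{lemma}

\begin{proof}
Let $v\in U$ lie outside the span of a class $\mathcal C$. The pairs in $\mathcal C$ form a connected graph. It therefore suffices to show, for each $jk\in\mathcal C$, that $[v,j]$ is within $\Lambda^*/\Gamma$ of either $[v,k]$ or $[k,v]$.

If $vj$ and $vk$ are both flat, then \eqref{eq:flat} gives $|X_{vj}-X_{vk}|\le\Lambda^*/\Gamma$, and the claim follows. So suppose that $vj$ is skew. We may assume that $\|[v,j]-[v,k]\|>\mu$. Since $vj\notin\mathcal C$, it is not locked with $jk$, and so $\|[k,v]-[k,j]\|\le\mu$. Then $vk$ is skew. It is not locked with $jk$ either, so $\|[j,v]-[j,k]\|\le\mu$. Hence $[v,j]$ and $[k,v]$ are both within $\mu$ of $[k,j]$.
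\end{proof}

The next lemma is the step at which errors might be expected to compound, since it follows a chain of locks of unbounded length. They do not, because the statement passed along the chain concerns only membership in a cluster. Each step obtains its equalities afresh from Lemma \ref{lm:unlinked}.

\begin{lemma}\label{lm:outside}
Let $\mathcal C$ be a class, contained in the cluster $\mathcal W$. Suppose that $vw\in\mathcal C$, and that $jv$ and $jw$ are skew pairs outside $\mathcal W$. Then $j$ is not in the span of $\mathcal C$.
\end{lemma}

\begin{proof}
It suffices to show that the hypothesis passes from $vw$ to any pair locked with it. By symmetry, we may write that pair as $vx$. Then $x\ne j$, because $jv\notin\mathcal W$, and
\begin{equation}\label{eq:lock}
\|[x,v]-[x,w]\|>\mu,\qquad\|[w,v]-[w,x]\|>\mu.
\end{equation}
We must show that $jx$ is skew and lies outside $\mathcal W$. We write $p\approx q$ if $\|p-q\|\le\mu^3$. Every such relation below is obtained by combining a few relations with error $\mu^4$. Inequality \eqref{eq:twin} gives the following rule:
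\begin{equation}\label{eq:rule}
[k,l]\approx[k,l']\ \text{ and }\ \big|[m,l]_i-[m,l']_i\big|\ge\tfrac\mu2\quad\Longrightarrow\quad\big|[k,m]_i-[k,l]_i\big|\le\tfrac\mu2.
\end{equation}

The pairs $jv$ and $vx$ are not linked. By Lemma \ref{lm:unlinked}, $[j,x]\approx[j,v]$ or $[x,j]\approx[x,v]$, so $jx$ is skew. Suppose, for a contradiction, that $jx\in\mathcal W$. Then $vw,vx,jx\in\mathcal W$ and $jv,jw\notin\mathcal W$. We apply Lemma \ref{lm:unlinked} twice in $\{j,v,w\}$, twice in $\{j,v,x\}$, and once in $\{j,w,x\}$. In each of the following lines, at least one alternative holds:
$$\begin{array}{lll}
\text{(A1) }[j,v]\approx[j,w],&\text{or}&\text{(A2) }[w,v]\approx[w,j]\text{ and }[v,w]\approx[v,j];\\[2pt]
\text{(B1) }[x,j]\approx[x,v],&\text{or}&\text{(B2) }[v,j]\approx[v,x]\text{ and }[j,v]\approx[j,x];\\[2pt]
\text{(C1) }[x,j]\approx[x,w],&\text{or}&\text{(C2) }[w,j]\approx[w,x].
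\end{array}$$
Let $p=[j,v]$ and $\bar p=(p_2,p_1)$, and recall that $|p_1-p_2|\ge2\theta\ge200\mu$. Four combinations contradict \eqref{eq:lock} directly:
\begin{itemize}
\item (B1) and (C1) give $[x,v]\approx[x,w]$;
\item (A2) and (C2) give $[w,v]\approx[w,x]$;
\item (A1), (B2) and (C2) give $[x,w]\approx[j,w]\approx p\approx[x,v]$;
\item (A2), (B2) and (C1) give $[w,x]\approx[j,x]\approx p\approx[w,v]$.
\end{itemize}
Two cases remain.

\smallskip
\noindent{\bf Case I:} (A1), (B2) and (C1). Here $[w,x]\approx p$ and $[w,j]\approx\bar p$, so these vectors differ by more than $\mu$ in both coordinates. Since $[v,j]\approx[v,x]$, rule \eqref{eq:rule} with $k=v$ and $m=w$ gives $\|[v,w]-[v,j]\|\le\mu/2$. Thus $[w,v]$ is within $\mu/2$ of $p\approx[w,x]$, which contradicts \eqref{eq:lock}.

\smallskip
\noindent{\bf Case II:} (A1), (B1) and (C2). Let $q=[x,j]$, so that $[x,v]\approx q$ and $[x,w]\approx p$. By \eqref{eq:lock}, $[x,v]$ and $[x,w]$ differ by more than $\mu$ in some coordinate $i$. Since $[j,v]\approx[j,w]$, rule \eqref{eq:rule} with $k=j$ and $m=x$ gives $|q_{3-i}-p_i|\le\mu/2$. It follows that $[x,v]$ and $[x,w]$ also differ by more than $\mu$ in coordinate $3-i$. A second use of the rule now gives $\|q-\bar p\|\le\mu/2$.

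Next, $[w,j]\approx[w,x]$, so by \eqref{eq:lock} the vectors $[w,j]$ and $[w,v]$ differ by at least $\mu/2$ in some coordinate $i'$. Since $[x,j]\approx[x,v]$, rule \eqref{eq:rule} with $k=x$ and $m=w$ gives $|[x,w]_{i'}-q_{i'}|\le\mu/2$. Hence $|p_1-p_2|\le2\mu$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\omega$ be as in Lemma \ref{lm:span}. If $U$ has no $\omega$-module, then $U$ has at most one cluster.
\end{proposition}

\begin{proof}
Suppose that $\mathcal W\ne\mathcal W'$ are clusters, and choose classes $\mathcal C\subseteq\mathcal W$ and $\mathcal C'\subseteq\mathcal W'$. By Lemma \ref{lm:span}, both classes span $U$. Choose $vw\in\mathcal C$ and $vj\in\mathcal C'$ with a common index $v$. These pairs are not linked, so $jw$ is skew by Lemma \ref{lm:unlinked}.

If $jw\notin\mathcal W$, then Lemma \ref{lm:outside} shows that $j$ is not in the span of $\mathcal C$. If $jw\in\mathcal W$, then $wv$ and $wj$ both lie outside $\mathcal W'$, and the same lemma shows that $w$ is not in the span of $\mathcal C'$. Either conclusion is a contradiction.
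\end{proof}

\section{Efficiently Recovering a Matrix from Noisy Principal Minors}\label{sec:alg}

\subsection{An Efficient Algorithm}

Our algorithm for \eqref{pma}, called \textsc{StableRecover}, has five steps. Steps 3 and 4 together define a recursive procedure. Given $U\subseteq V\setminus a$, it returns a normalized matrix $B(U)$ indexed by $U\cup\{a\}$.

\medskip
\noindent{\bf Step 1:} Find the blocks.
\smallskip

\begin{adjustwidth}{1.5em}{0pt}
Whenever $\Delta_S(G)$ is needed, estimate it by $\hat\Delta_{\bar S}/\hat\Delta_{[N]}$. The error is at most $\kappa^*\delta$. Join $i$ and $j$ if the resulting estimate of $|\Pi_{ij}|$ is at least $\tau$. The components of this graph are blocks in the sense of Section \ref{sec:minors}.
\end{adjustwidth}

\medskip
\noindent{\bf Step 2:} Collect the local data.
\smallskip

\begin{adjustwidth}{1.5em}{0pt}
In each block $V$, choose a root $a$. Compute the estimates \eqref{eq:data}, the values $\hat J_{jk}$, and the threshold $\theta$. Then call the recursive procedure on $U=V\setminus a$.
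\end{adjustwidth}

\medskip
\noindent{\bf Step 3:} Look for a module of $U$, and split if one is found.
\smallskip

\begin{adjustwidth}{1.5em}{0pt}
For each pair in $U$, start with $M$ equal to that pair. Add $v\in U\setminus M$ to $M$ whenever the estimate of $|R_{vj}-R_{vk}|+|P_{vj}-P_{vk}|$ exceeds $2\omega$ for some $j,k\in M$, and repeat until $M$ stops growing. If some final set $M$ is a proper subset of $U$, choose $y\in M$ and return
$$B(U)=B(M)\circ B\big((U\setminus M)\cup\{y\}\big).$$
The estimates have error less than $\omega$, so such a set is a $3\omega$-module. Conversely, a search that starts inside an $\omega$-module never leaves it. Hence, if every search ends with $M=U$, then $U$ has no $\omega$-module.
\end{adjustwidth}

\medskip
\noindent{\bf Step 4:} If no module is found, propagate the signs.
\smallskip

\begin{adjustwidth}{1.5em}{0pt}
By Proposition \ref{prop:rigid}, the skew pairs of $U$, if there are any, form a single cluster. Give one of them the sign $+1$ and propagate along links. This produces signs $t'_{jk}$ that equal the true signs up to a common factor. Set $t'_{jk}=0$ on flat pairs. Return the normalized matrix with the estimated diagonal and with off-diagonal entries $\hat R_{jk}+t'_{jk}\hat J_{jk}$ for $j,k\in U$, where $\hat R_{jk}$ is the estimate of $R_{jk}$.
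\end{adjustwidth}

\medskip
\noindent{\bf Step 5:} Undo the scaling and the inversion.
\smallskip

\begin{adjustwidth}{1.5em}{0pt}
In each block, multiply column $j\ne a$ of $B(V\setminus a)$ by the estimate of $\Pi_{aj}$. Let $G'$ be the direct sum of the resulting matrices, and output $K'=(G')^{-1}$.
\end{adjustwidth}
\medskip

\begin{theorem}\label{thm:main}
There is a polynomial $q$ with the following property. Let $K\in\F^{N\times N}$ satisfy $|\Delta_S(K)|\le1$ for all $S$, let $\varepsilon\le\sigma\le1$, and let $D$ be diagonal with independent entries uniform on $[0,\sigma]$. With probability at least $1-\varepsilon$ over $D$, the following holds for every family $(\hat\Delta_S)$ in $\F$ that satisfies
$$|\hat\Delta_S-\Delta_S(K+D)|\le\varepsilon^{q(N)}\qquad\text{for all }S\subseteq[N].$$
The algorithm \textsc{StableRecover} outputs $K'\in\F^{N\times N}$ with
$$|\Delta_S(K')-\Delta_S(K+D)|\le\varepsilon\qquad\text{for all }S\subseteq[N].$$
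The algorithm is deterministic and is not given $D$. It queries $O(N^3)$ principal minors, all of order at least $N-4$, and uses $\mathrm{poly}(N,\log(1/\varepsilon))$ bit operations.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:random}, we may assume Condition \ref{cond}. Let $e(U)$ be the largest difference between corresponding principal minors of $B(U)$ and $X_{U\cup a}$.

If $B(U)$ is produced in Step 4, then it is entrywise within $2/\Gamma$ of either $X_{U\cup a}$ or its transpose. Hence $e(U)\le\Lambda^*/\Gamma$. If it is produced in Step 3 from sets $U_1$ and $U_2$, then Lemmas \ref{lm:subst} and \ref{lm:split} give
$$e(U)\le\Lambda^*\big(e(U_1)+e(U_2)+1/\Gamma\big),$$
provided that $e(U_1),e(U_2)\le1$. Both sets are smaller than $U$, so the recursion has depth at most $N$. The bound is linear in the earlier errors. By induction, $e(U)\le\Lambda^*/\Gamma$ in every call, with a polynomial that does not depend on $\Gamma$. The proviso holds once $\Gamma$ is large enough.

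By \eqref{eq:scale}, we can therefore choose $\Gamma=\Lambda^*$ so that $|\Delta_S(G')-\Delta_S(G)|\le\tau$ whenever $S$ lies in a single block. Lemma \ref{lm:blocks} then gives $|\Delta_S(G')-\Delta_S(G)|\le\kappa^*\tau$ for all $S$. Since $|\det G|=1/|F(d)|\ge2^{-N}$, the matrix $G'$ is invertible for small $\tau$. By Jacobi's identity,
$$|\Delta_S(K')-\Delta_S(K+D)|=\Big|\frac{\Delta_{\bar S}(G')}{\det G'}-\frac{\Delta_{\bar S}(G)}{\det G}\Big|\le\kappa^*\tau.$$
This is at most $\varepsilon$ for a suitable $1/\tau=\kappa^*$. By \eqref{eq:params}, the required accuracy $\delta$ is at least $\varepsilon^{q(N)}$ for some polynomial $q$.

The algorithm uses $\Delta_S(G)$ only when $|S|\le2$, or when $S$ consists of at most three indices and possibly the root of their block. This makes $O(N^3)$ queries. In Step 3 we have $|U_1|+|U_2|=|U|+1$ and $|U_1|,|U_2|\ge2$, so there are $O(N)$ recursive calls. Substitution only copies entries. All thresholds can be taken to be powers of two, and all estimates and square roots can be rounded to $O(\log(1/\delta))$ bits. The final inversion is of a matrix with entries of this length, so the bit complexity is polynomial.
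\end{proof}

\subsection{Worst-Case Consequences}

If the algorithm can choose $D$, then no assumption on $K$ remains beyond the normalization. In this subsection we take $\sigma=1$ and draw $d$ from the grid of Lemma \ref{lm:random}. Note that
\begin{equation}\label{eq:unshift}
\max_S|\Delta_S(K'-D)-\Delta_S(K)|\le2^N\max_S|\Delta_S(K')-\Delta_S(K+D)|.
\end{equation}

\begin{theorem}\label{thm:blackbox}
Let $K\in\F^{N\times N}$ satisfy $|\Delta_S(K)|\le1$ for all $S$. Suppose that we are given either of the following oracles:
\begin{enumerate}[(i)]
\item for $u\in[0,2]^N$, the value $\det(K+\diag u)$ with additive error at most $\varepsilon^{q(N)}$, where $q$ is a suitable polynomial;
\item for $u\in\C^N$, the modulus $|\det(K+\diag u)|$ up to a factor of two.
\end{enumerate}
Then a randomized algorithm, running in time $\mathrm{poly}(N,\log(1/\varepsilon))$, outputs with probability at least $1-\varepsilon$ a matrix over $\F$ all of whose principal minors are within $\varepsilon$ of those of $K$.
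\end{theorem}

\begin{proof}
We run \textsc{StableRecover} with accuracy $\varepsilon/2^N$ and output $K'-D$, which suffices by \eqref{eq:unshift}. It remains to supply the estimates of $\Delta_S(G)$ for $|S|\le4$.

In case (i), the minor $\Delta_{\bar S}(K+D)$ is the alternating sum of the values $F(d+\mathbf 1_T)$ over $T\subseteq S$, because $F$ is affine in each variable.

In case (ii), we have
$$\frac{F(d+\mathbf 1_T/\kappa)}{F(d)}=\sum_{S\subseteq T}\kappa^{-|S|}\Delta_S(G),$$
so it suffices to compute these ratios for $|T|\le4$. Each is a product of at most four factors $1+G_{jj}(u)/\kappa$, with $u$ in the polydisc of Condition \ref{cond}, where $|G_{jj}(u)|\le2\kappa$. For $s\in\C\setminus\{0\}$,
$$|s|\cdot|F(u+e_j/s)|=|F(u)|\cdot|s+G_{jj}(u)|.$$
The oracle thus gives the distance from $s$ to $-G_{jj}(u)$, up to a fixed scale and a factor of two. Suppose that this point is known to lie in a disc of radius $r$. Query an $(r/16)$-net of the disc that avoids the origin. The net point with the smallest reported distance is within $r/4$ of $-G_{jj}(u)$. After $O(\log(1/\delta))$ rounds, we know $G_{jj}(u)$ to the required accuracy. If $\F=\R$, we keep the real parts of the estimates.
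\end{proof}

A \textit{statistical query} \cite{Kearns} to a random set $Y$ specifies a function $\psi$ with values in $[0,1]$. It returns $\mathbb E\,\psi(Y)$ up to an additive error, called the tolerance.

\begin{theorem}\label{thm:dpp}
There is a randomized algorithm that, for an arbitrary DPP on $[N]$, makes $O(N^3)$ statistical queries of tolerance $\varepsilon^{\mathrm{poly}(N)}$ and runs in time $\mathrm{poly}(N,\log(1/\varepsilon))$. With probability at least $1-\varepsilon$, it outputs the kernel of a DPP within total variation distance $\varepsilon$ of the given one.
\end{theorem}

\begin{proof}
Let $K$ be a kernel of the process $Y$. Expanding the product shows that
$$\Delta_S(K+D)=\mathbb E\prod_{j\in S}\big(\mathbf 1\{j\in Y\}+d_j\big).$$
After division by $2^{|S|}$, this is a statistical query. Let $\lambda=\varepsilon/2N$ and $\varepsilon'=(\lambda/6)^N$. By Theorem \ref{thm:main} and \eqref{eq:unshift}, we obtain a real matrix $B$ with $|\Delta_S(B)-\Delta_S(K)|\le\varepsilon'$ for all $S$.

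For any real matrix $A$, define $p_A(S)=\sum_{T\supseteq S}(-1)^{|T\setminus S|}\Delta_T(A)$. This is the unique signed measure whose inclusion ``probabilities'' are the principal minors of $A$. It has total mass one, and $A$ is a DPP kernel exactly when $p_A\ge0$. We have $\|p_B-p_K\|_1\le3^N\varepsilon'=(\lambda/2)^N$.

Let $\mathcal N$ be the Markov operator that, independently for each item and with probability $\lambda$, replaces its membership by a fair coin. Comparing inclusion probabilities gives $\mathcal Np_A=p_{(1-\lambda)A+\lambda I/2}$. Every set has probability at least $(\lambda/2)^N$ under $\mathcal Np_K$, so $\mathcal Np_B\ge0$. Hence $(1-\lambda)B+\lambda I/2$ is a DPP kernel. Its law is within total variation distance $N\lambda+(\lambda/2)^N\le\varepsilon$ of $p_K$.
\end{proof}

\subsection{Limits of the Result}

We close with two examples. The first shows that Theorem \ref{thm:main} is false without the perturbation, even for exact queries to a matrix whose principal minors are all positive.

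\begin{example}\label{ex:needle}
Let $N=2m\ge4$, and label the indices $x_1,\dots,x_m,y_1,\dots,y_m$, with $x_{m+1}=x_1$. For $s\in\{0,1\}^m$, let $K^s$ have unit diagonal and entries equal to one at $(x_i,y_i)$ and $(y_i,x_{i+1})$ for all $i$, and at $(x_i,x_{i+1})$ whenever $s_i=0$. All other entries are zero. Then multiply the off-diagonal entries of row $x_1$ by a scalar $c$.

Every directed cycle of length at least two passes through all the $x_i$. Thus $\Delta_S(K^s)=1$ unless $S$ contains all of them, in which case
$$\Delta_S(K^s)=1+(-1)^{m-1}c\prod_{i=1}^m\big(\mathbf 1\{s_i=0\}-\mathbf 1\{y_i\in S\}\big).$$
The product is nonzero only if $S$ contains exactly those $y_i$ with $s_i=1$. For a suitable $c=\pm1/2$, this one minor equals $1/2$ and all others equal one. Any output with error less than $1/4$ determines $s$. Hence any algorithm that achieves this error with constant probability needs $\Omega(2^{N/2})$ principal minor queries.
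\end{example}

The second example shows that the queries in Theorem \ref{thm:dpp} must be answered to about $N$ bits.

\begin{example}\label{ex:parity}
For $N\ge2$, let $C^\pm$ have entries $C^\pm_{i,i+1}=1$ for $i<N$, entry $C^\pm_{N,1}=\pm1$, and zeros elsewhere. Let $K^\pm=(I+C^\pm)/2$. Then $\Delta_S(K^\pm)=2^{-|S|}$ for $S\ne[N]$, and the two determinants are $0$ and $2^{1-N}$, in some order. These are the kernels of the uniform distributions on sets of even size and on sets of odd size, which are at total variation distance one. For every diagonal $D$, the principal minors of $K^++D$ and $K^-+D$ differ by at most $2^{1-N}$. With errors of size $2^{-N}$, no number of such queries can distinguish the two processes.
\end{example}

\end{document}
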